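\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\Orb}{\mathcal O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\OO}{\mathrm{O}(3)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}

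\title{A Short Construction of Isospectral Yukawa Densities\\[3pt]
with Distinct Global Shape Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider perimeter plus a radially weighted Yukawa repulsion at fixed
volume. For small screening, Liu and Zhang found two increasing densities
that share the ball Hessian, three scalar observables, and the first global
threshold, while the minimizers past the threshold are tetrahedral for one
and sectoral for the other. We give a simpler proof of their theorem, which
also covers every positive screening parameter. We place the degree-three
instability close to a degree-two instability and make the cubic energy
large. The required signs of the reduced quartic then follow without
computing its coefficients. Global minimality follows from a single
comparison, which replaces a set close to the ball by a graph of no greater
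energy.
\end{abstract}

\section{The problem and the main result}\label{sec:intro}

Two droplet energies can have the same linearization at the sphere and still
prefer different shapes once the sphere loses stability. Liu and Zhang
\cite{LZ} proved this for global minimizers of a weighted Yukawa model. The
purpose of this paper is to prove their theorem with less computation and
less analysis.

Fix $\kappa>0$ and put $G(x)=e^{-\kappa|x|}/(4\pi|x|)$. By a \emph{density}
we mean a smooth positive radial function $\rho$ on $\R^3$ with $\rho'(r)>0$
for $r>0$. For $\beta\ge0$ the energy is
\begin{equation}\label{eq:model}
 F_{\beta,\rho}(E)=P(E)+\beta I_\rho(E),\qquad
 I_\rho(E)=\frac12\iint_{E\times E}\rho(x)G(x-y)\rho(y)\dd x\dd y
 \in[0,\infty],
\end{equation}
with $F_{0,\rho}=P$. A set is \emph{admissible} if it has finite perimeter
and the volume of the unit ball $B=B_1(0)$. The threshold $\beta_g(\rho)$ is
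the supremum of the couplings at which $B$ minimizes \eqref{eq:model} among
admissible sets. The three scalar observables are
\[
 M_0(\rho)=4\pi\int_0^1r^2\rho(r)\dd r,\qquad
 M_\kappa(\rho)=\int_0^1r\sinh(\kappa r)\rho(r)\dd r,\qquad I_\rho(B).
\]
A small function $w$ on $\Sph$ determines the set
\begin{equation}\label{eq:volume}
 E_w=\{r\omega:0\le r<r_w(\omega)\},\qquad r_w^3=1+3w,\qquad
 |E_w|=|B|+\int_{\Sph}w.
\end{equation}

Let $V_\ell\subset L^2(\Sph)$ be the space of real spherical harmonics of
degree $\ell$, and let $\Pi_\ell$ be the orthogonal projection onto it. Two
unit vectors in $V_3$ are
\[
 e_T=\sqrt{\frac{105}{4\pi}}\,xyz,\qquad
 e_S=\sqrt{\frac{35}{32\pi}}\,(x^3-3xy^2).
\]
Their maximum points form a regular tetrahedron and an equatorial equilateral
triangle. Their stabilizers in $\OO$ are the symmetry groups $T_d$ and
$D_{3h}$ of these two figures.

\begin{theorem}[Equal ball data, different global minimizers]\label{thm:main}
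Put $\beta_*=175$ and $\alpha=10/\beta_*$. For every $\kappa>0$ there are
densities $\rho_T,\rho_S$ and numbers $\varepsilon,a_T,a_S>0$ such that the
following statements hold for $i\in\{T,S\}$.
\begin{enumerate}
\item The two densities agree outside a compact annulus and grow
quadratically at infinity. They have the same $M_0$, $M_\kappa$, and $I(B)$,
and the same volume-constrained Hessian at $B$ for every $\beta\ge0$.
\item The energy $F_{\beta,\rho_i}$ has a global minimizer for every
$\beta>0$, and $B$ is the only one when $0<\beta\le\beta_*$. The ball Hessian
is positive definite for $0<\beta<\beta_*$, and its kernel at $\beta_*$ is
$V_3$. Moreover $\beta_g(\rho_i)=\beta_*$.
\item For $0<\mu=\beta-\beta_*<\varepsilon$, the global minimizers are
exactly the rotations of one smooth, strictly convex, nonspherical domain
$E_{w_i}$. Its stabilizer in $\OO$ is $T_d$ if $i=T$ and $D_{3h}$ if $i=S$.
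\item As $\mu\downarrow0$, for every $k$,
\begin{equation}\label{eq:asymptotic}
\begin{gathered}
 w_i=t_ie_i+O_{C^k}(t_i^2),\qquad t_i^2=\frac{\alpha\mu}{4a_i}+O(\mu^2),\\
 F_{\beta,\rho_i}(E_{w_i})-F_{\beta,\rho_i}(B)
 =-\frac{\alpha^2\mu^2}{16a_i}+O(\mu^3).
\end{gathered}
\end{equation}
In particular, both transitions are continuous.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{LZ}, which is stated for small $\kappa$,
with $C^{2,\gamma}$ boundaries and with $\beta_*(\kappa)\to175$ as
$\kappa\downarrow0$. Our densities differ from those of \cite{LZ}. The value
$175$ is a normalization here, since multiplying a density by a constant
rescales the coupling.

\paragraph{Relation to earlier work.}
Bifurcation from the ball in liquid drop models was studied by Frank
\cite{Frank} and by De Regibus, Grossi, and Musso \cite{DRGM}. Bronsard,
DeMason, and Topaloglu \cite{BDT} treat the stability of the ball for the
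unweighted Yukawa energy. The two orbit types in $V_3$ belong to classical
$\OO$ bifurcation theory \cite{IG,CLM}.

The overall design is that of Liu and Zhang \cite{LZ}: modify the density in
a boundary layer, restore the observables in the interior, and add an
exterior barrier. We also take from them the coordinate \eqref{eq:volume},
Lemmas~\ref{lem:spectrum} and~\ref{lem:jets}, formula \eqref{eq:variational},
the thin-shell comparison of two densities, and the invariants and normal
form in Lemma~\ref{lem:angular}. We prove all of these in the form we need.

Three parts of their argument are replaced. First, they obtain the sign of a
quartic coefficient from a fourth-order transmission calculation over
$\mathbb Q(\sqrt7)$ at $\kappa=0$. We arrange that one explicit term
dominates the quartic. Second, their local analysis uses kernel estimates for
the Hessian at perturbed shapes, explicit angular Hessians, and a rescaled
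limit problem. We use instead an inequality of Krein and Lax \cite{Krein,Lax}
for symmetric operators, together with symmetric criticality \cite{Palais}.
Third, they prove confinement and uniform regularity for penalized minimizers
with an unbounded density, and find the barrier by compactness. We apply
regularity theory only to the unconstrained functional
$A\mapsto P(A)+K|A\triangle E|$, and choose the barrier from an explicit
bound. This functional comes from image processing \cite{CE}, and Figalli and
Zhang \cite{FZ} use a volume-constrained relative of it near the ball. The
method is a form of the selection principle of Cicalese and Leonardi
\cite{CL}; see also \cite{AFM}.

Beyond textbook material \cite{GT,Maggi}, we quote only the standard
convergence theorem for almost minimizers of perimeter
(Theorem~\ref{thm:regularity}), on which \cite{LZ} also relies.

\paragraph{Outline of the proof.}
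We choose a bounded baseline density whose Hessian at $\beta_*$ vanishes on
$V_3$ and is very small on $V_2$. A boundary layer adds
$\int(\theta w^3+\eta w^4)$ to the energy, up to controlled errors. For large
$\theta$, a mode $v\in V_3$ lowers its energy mainly by exciting
$\Pi_2(v^2)$. This component vanishes for $e_T$ and does not vanish for
$e_S$, so $\theta$ favors the sectoral shape. A large $\eta$ favors the
tetrahedral shape. Having classified the minimizers among small graphs, we
use the barrier to bring every low-energy set close to $B$ in $L^1$, and then
compare that set with a graph.

\section{Linear data and the choice of densities}\label{sec:density}

\subsection{The Hessian in volume coordinates}
If $f$ is bounded, radial, and vanishes outside $B_a$, the mean value formula
for $\kappa^2-\Delta$ gives
\begin{equation}\label{eq:radial}
 (G*f)(x)=\frac{e^{-\kappa|x|}}{\kappa|x|}
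 \int_0^a r\sinh(\kappa r)f(r)\dd r\qquad(|x|\ge a).
\end{equation}
Put $u_w=G*(\rho\one_{E_w})$, and write $u\in C^1(\R^3)$ for this potential
at $w=0$. By \eqref{eq:radial},
\begin{equation}\label{eq:data}
 q:=\rho(1),\qquad U:=u(1)=\frac{e^{-\kappa}}{\kappa}M_\kappa(\rho),\qquad
 C_\rho:=(\rho u)'(1)=U\,[\rho'(1)-(\kappa+1)q].
\end{equation}
The operator $\mathcal S\xi(\omega)=\int_{\Sph}G(\omega-\sigma)\xi(\sigma)\dd\sigma$
commutes with rotations, so it acts on $V_\ell$ as a scalar $s_\ell$.

\begin{lemma}[Smoothness and spectrum]\label{lem:spectrum}
The $L^2$ gradient of $w\mapsto I_\rho(E_w)$ is
$\phi_\rho(w)(\omega)=(\rho u_w)(r_w(\omega)\omega)$. The map $\phi_\rho$ is
smooth from a neighborhood of zero in $C^1(\Sph)$ to $C^0(\Sph)$. The ball is
critical at fixed volume, and its constrained Hessian acts on $V_\ell$ as
\begin{equation}\label{eq:spectrum}
 \lambda_\ell(\beta)=\ell(\ell+1)-2+\beta(q^2s_\ell+C_\rho),\qquad\ell\ge1.
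\end{equation}
In particular, the Hessian depends on $\rho$ only through $\rho(1)$,
$\rho'(1)$, and $M_\kappa(\rho)$.
\end{lemma}
\begin{proof}
Since $r^2\dd r=\mathrm dw$ along rays,
\[
 I_\rho(E_{w+\xi})-I_\rho(E_w)
 =\frac12\int(\one_{E_{w+\xi}}-\one_{E_w})\,\rho\,(u_w+u_{w+\xi})
 =\int_{\Sph}\phi_\rho(w)\xi+o(\norm\xi_\infty).
\]
The function $h=r_w-1$ depends smoothly on $w$ in $C^1$. With $\hat y=y/|y|$
and $\Phi_h(y)=y+h(\hat y)y$,
\[
 u_w(r_w\omega)=\int_BG\big(\Phi_h(\omega)-\Phi_h(y)\big)\,
 \rho(\Phi_h(y))\,(1+h(\hat y))^3\dd y.
\]
The argument of $G$ is $\omega-y$ plus a term that is linear in $h$ and
bounded by $C\norm h_{C^1}|\omega-y|$. Also $|D^kG(x)|\le C_k|x|^{-1-k}$. So,
for small $h$, the $k$th derivative of the integrand with respect to
$h\in C^1$ has norm at most $C_k'|\omega-y|^{-1}$. These bounds are uniformly
integrable over $B$. Taylor's formula under the integral proves that
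$\phi_\rho$ is smooth.

Differentiating $\phi_\rho$ at zero moves the evaluation point and adds a
surface source $q\xi$. Hence
\begin{equation}\label{eq:linearization}
 \phi_\rho(0)=qU,\qquad D\phi_\rho(0)\xi=C_\rho\xi+q^2\mathcal S\xi.
\end{equation}
The perimeter is
\begin{equation}\label{eq:area}
 P(E_w)=\int_{\Sph}\sqrt{r_w^4+r_w^{-2}|\nabla w|^2}
 =\int_{\Sph}\Big(1+2w-w^2+\frac12|\nabla w|^2\Big)+O(\norm w_{C^1}^3).
\end{equation}
The volume constraint is the linear condition $\int w=0$, and the remaining
assertions follow.
\end{proof}

\begin{lemma}[A degree-three crossing with a soft degree-two mode]
\label{lem:crossing}
We have $s_2>s_3$. For every $m>m_0:=6/(s_2-s_3)$ sufficiently close to
$m_0$, there is a bounded density $\rho_0$ with
\begin{equation}\label{eq:Lambda}
 \lambda_\ell(\beta_*)=\Lambda_\ell(m):=\ell(\ell+1)-12+m(s_\ell-s_3),
 \qquad\ell\ge1.
\end{equation}
Here $\Lambda_3=0$ and $\Lambda_\ell>0$ for $\ell\ne3$. As $m\downarrow m_0$,
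$\Lambda_2$ tends to zero, while $\Lambda_4$ and $\Lambda_6$ have positive
limits.
\end{lemma}
\begin{proof}
Let $Y\in V_\ell$ be a unit vector. The potential of the surface source $Y$
has the form $f(r)Y(\omega)$. It maximizes
$2\int_{\Sph}\varphi Y-\int_{\R^3}(|\nabla\varphi|^2+\kappa^2\varphi^2)$ on
$H^1(\R^3)$, and the maximum is $s_\ell>0$. Restricting to functions of this
form and optimizing over scalar multiples gives
\begin{equation}\label{eq:variational}
 \frac1{s_\ell}=\min_{f(1)=1}\int_0^\infty
 \big\{r^2f'^2+(\ell(\ell+1)+\kappa^2r^2)f^2\big\}\dd r.
\end{equation}
As a function of $\ell(\ell+1)$, this is an attained minimum of strictly
increasing affine functions, so it is concave and strictly increasing. Its
reciprocal $s_\ell$ is therefore strictly decreasing and strictly convex in
$\ell(\ell+1)$.

It follows that $\Lambda_\ell(m_0)$ is strictly convex in $\ell(\ell+1)$. It
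vanishes at $\ell=2,3$, so it is positive for all other $\ell\ge1$. A small
increase of $m$ makes $\Lambda_2$ positive. It preserves the other
inequalities, since $\Lambda_\ell(m)\ge\ell(\ell+1)-12-ms_3$ leaves only
finitely many degrees to consider.

By \eqref{eq:spectrum}, it remains to find a bounded density with
\begin{equation}\label{eq:targets}
 C_\rho/q^2=-(s_3+10/m),\qquad \beta_*q^2=m.
\end{equation}
The first target lies in $(-s_1,0)$ because $\Lambda_1(m)>0$. Consider
$\rho(r)=\exp(-b/(1+r^2))$ for $b\ge0$. At $b=0$ the divergence theorem gives
$\nabla u(x)=-\int_{\Sph}G(x-\sigma)\sigma\dd\sigma$, so $C_\rho/q^2=-s_1$.
At $b=2(\kappa+1)$, formula \eqref{eq:data} gives $C_\rho=0$. Some
intermediate $b>0$ therefore satisfies the first equation in
\eqref{eq:targets}. Multiplying $\rho$ by a suitable positive constant
preserves that equation and gives the second.
\end{proof}

\subsection{Prescribing the density near the boundary}

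\begin{lemma}[Exact compensation]\label{lem:jets}
Let $\rho_0$ be a density, and let $f$ be smooth near $r=1$ with
$f(1)=f'(1)=0$. There is $d\in C_c^\infty(0,\infty)$, equal to $f$ near
$r=1$, such that $\rho_0+d$ is a density with the same $M_0$, $M_\kappa$,
$I(B)$, and ball Hessians as $\rho_0$.
\end{lemma}
\begin{proof}
The three observables are smooth functions on $C^0[0,1]$. Up to constant
factors, their differentials at $\rho_0$ are integration against $r^2$,
$r\sinh(\kappa r)$, and $r^2u$, where $u=G*(\rho_0\one_B)$. Suppose that
$c_1+c_2\sinh(\kappa r)/r+c_3u=0$ on $J=(\frac14,\frac12)$. Applying
$\kappa^2-\Delta$ gives $\kappa^2c_1+c_3\rho_0=0$ on $J$. Since $\rho_0'>0$,
all $c_j$ vanish. So the joint differential is invertible on some
three-dimensional subspace $Z\subset C_c^\infty(J)$.

Take a smooth cutoff $\chi$ equal to one near zero, and set
$f_\epsilon(r)=\chi((r-1)/\epsilon)f(r)$. Then $f_\epsilon\to0$ in $C^1$. The
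implicit function theorem gives $g_\epsilon\in Z$, tending to zero, such that
$d=f_\epsilon+g_\epsilon$ leaves the observables unchanged. The supports stay
in a compact subset of $(0,\infty)$, so $\rho_0+d$ is a density for small
$\epsilon$. The Hessians agree by Lemma~\ref{lem:spectrum}.
\end{proof}

\section{Reduction and control of the quartic}\label{sec:reduction}

\subsection{Reduction and comparison in one space}
Let $X$ be the space of mean-zero functions in $C^{1,1/4}(\Sph)$, let
$W=X\cap\ker\Pi_3$, and let $\Sigma$ be the $L^2$ unit sphere of $V_3$. For
small $w\in X$ put
\[
 \E_\rho(w,\mu)=F_{\beta_*+\mu,\rho}(E_w)-F_{\beta_*+\mu,\rho}(B).
\]
We omit the subscript when $\rho$ is fixed. The symbol $D$ denotes
differentiation in $w$, and $H=D^2\E(0,0)$.

\begin{lemma}[Reduction to $V_3$]\label{lem:reduction}
Let $\rho$ be a density with the eigenvalues of Lemma~\ref{lem:crossing}.
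There is a smooth $\OO$-equivariant map $\zeta$, from a neighborhood of zero
in $V_3\times\R$ to $W$, such that $D\E(v+\zeta(v,\mu),\mu)$ vanishes on $W$.
With $\Psi(v,\mu)=\E(v+\zeta(v,\mu),\mu)$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\zeta(v,\mu)\in C^\infty(\Sph)$, and
$\norm{\zeta(v,\mu)}_{C^k}\le C_k\norm v_2^2$ for every $k$.
\item If $w\in X$ and $\mu$ are small and $v=\Pi_3w$, then
$\E(w,\mu)\ge\Psi(v,\mu)$, with equality only for $w=v+\zeta(v,\mu)$.
\item There is a smooth function $R(v,t,\mu)$, $\OO$-invariant in
$v\in\Sigma$ and even in $t$, such that
\begin{equation}\label{eq:reduced}
 \Psi(tv,\mu)=-\frac\alpha2\mu t^2+t^4R(v,t,\mu).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Write $(\xi,\xi')_*=\int\nabla\xi\cdot\nabla\xi'$, with norm
$\norm\cdot_*\le C\norm\cdot_X$. We use the following Schauder estimate
\cite[Section~8.11]{GT}. Given a tangent field $Y\in C^{0,1/4}$ and a function
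$f\in C^0$, there is a unique $g\in X$ with
\[
 (g,\xi)_*=\int(Y\cdot\nabla\xi+f\xi)\quad(\xi\in X),\qquad\text{and}\qquad
 \norm g_X\le C(\norm Y_{C^{0,1/4}}+\norm f_{C^0}).
\]
The first variation $D\E(w,\mu)[\xi]$ has this form, with $Y$ and $f$
depending smoothly on $(w,\mu)$. For the interaction this is
Lemma~\ref{lem:spectrum}. For the perimeter it holds because the integrand in
\eqref{eq:area} is a power series in $w$ and $|\nabla w|^2$, and $C^{0,1/4}$
is a Banach algebra. So $(\G(w,\mu),\xi)_*=D\E(w,\mu)[\xi]$ defines a smooth
equivariant map $\G$ with values in $X$.

By \eqref{eq:linearization} and \eqref{eq:area},
\[
 D\G(0,\mu)=\mathrm{Id}+(-\Delta)^{-1}(-2+\beta C_\rho+\beta q^2\mathcal S),
 \qquad\beta=\beta_*+\mu.
\]
This compact perturbation of the identity preserves $V_3$ and $W$. At $\mu=0$
it is injective on $W$, hence invertible there. The implicit function theorem
solves $(\mathrm{Id}-\Pi_3)\G(v+\zeta,\mu)=0$ for $\zeta\in W$. Uniqueness
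gives equivariance and $\zeta(0,\mu)=0$, and differentiating the equation
gives $\partial_v\zeta(0,\mu)=0$.

(a) Fix $\omega_0\in\Sph$. For $g\in\SO$, equivariance gives
$\zeta(v,\mu)(g\omega_0)=\zeta(g^{-1}v,\mu)(\omega_0)$, and the right side is
smooth in $(g,v,\mu)$. Since $g\mapsto g\omega_0$ is a submersion onto
$\Sph$, the function $\zeta(v,\mu)(\omega)$ is jointly smooth in
$(v,\mu,\omega)$. Taylor's formula in $v$ gives the bound.

(b) The operator $\T=D\G(w,\mu)-D\G(0,0)$ has small norm on $X$. It is
symmetric for $(\cdot,\cdot)_*$, because it represents $D^2\E(w,\mu)-H$. We
now follow Krein and Lax. If $\xi\in X$ and $\norm\xi_*=1$, then
$\norm{\T^n\xi}_*^2=(\T^{2n}\xi,\xi)_*\le\norm{\T^{2n}\xi}_*$. For $n=2^j$
this gives
\[
 \norm{\T\xi}_*\le\norm{\T^n\xi}_*^{1/n}
 \le(C\norm\xi_X)^{1/n}\norm\T_{X\to X}.
\]
Letting $j\to\infty$, we obtain
$|(\T\xi,\xi)_*|\le\norm\T_{X\to X}\norm\xi_*^2$ for all $\xi\in X$. On $W$
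we have $H[\xi,\xi]\ge c\norm\xi_*^2$, where
$c=\inf_{\ell\ne3}\Lambda_\ell/(\ell(\ell+1))>0$. So, for small $\mu$, the
energy is strictly convex in the directions of $W$ on a fixed small ball of
$X$. Its critical point $v+\zeta(v,\mu)$ on the slice $v+W$ of this ball is
then the unique minimum on that slice.

(c) The function $\Psi$ is smooth and $\OO$-invariant. It is even in $v$,
since harmonics of degree three are odd. Its quadratic term is
$\frac12\lambda_3(\beta_*+\mu)\norm v_2^2$. The affine function $\lambda_3$
equals $10$ at zero and vanishes at $\beta_*$, so
$\lambda_3(\beta_*+\mu)=-\alpha\mu$. Taylor's formula in $t$ gives
\eqref{eq:reduced}.
\end{proof}

Let $Q_\rho$ be the quartic Taylor term of $\Psi(\cdot,0)$, so that
$R(\cdot,0,0)=Q_\rho$ on $\Sigma$. Let $\E_3,\E_4$ be the cubic and quartic
Taylor terms of $\E(\cdot,0)$, and let $\zeta_2=\zeta_2(v)\in W$ be the
quadratic term of $\zeta(\cdot,0)$. Expanding the equation for $\zeta$ to
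second order, and then $\Psi$ to fourth order, gives
\begin{equation}\label{eq:schur}
 H[\zeta_2,\xi]=-D\E_3(v)[\xi]\quad(\xi\in W),\qquad
 Q_\rho(v)=\E_4(v)-\frac12H[\zeta_2,\zeta_2].
\end{equation}

\subsection{A large cubic term and two quartic forms}
For $v\in V_3$ define
\[
 \J(v)=\int_{\Sph}v^4,\qquad
 \Gamma(v)=\sum_{\ell=2,4,6}\frac{\norm{\Pi_\ell(v^2)}_2^2}{\Lambda_\ell(m)}.
\]
The elementary integrals $\int(xyz)^4=4\pi/5005$ and
$\int(x^3-3xy^2)^4=512\pi/1001$ give
\begin{equation}\label{eq:J}
 \J(e_T)=\frac{315}{572\pi}<\frac{350}{572\pi}=\J(e_S).
\end{equation}

\begin{proposition}[Opposite quartic preferences]\label{prop:quartic}
There are bounded densities $\rho_T^0,\rho_S^0$, obtained by
Lemma~\ref{lem:jets} from a single baseline $\rho_0$ of
Lemma~\ref{lem:crossing}, whose reduced quartics satisfy
\begin{equation}\label{eq:preferences}
 0<Q_T(e_T)<Q_T(e_S),\qquad 0<Q_S(e_S)<Q_S(e_T).
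\end{equation}
\end{proposition}
\begin{proof}
\emph{Choice of the baseline.}
The function $e_T^2$ is invariant under sign changes and permutations of the
coordinates. No nonzero harmonic quadratic has these symmetries, so
$\Pi_2(e_T^2)=0$. The azimuthal average of $e_S^2$ is a positive multiple of
$(1-z^2)^3$, which decreases with $z^2$. So $\int e_S^2(3z^2-1)<0$ and
$\Pi_2(e_S^2)\ne0$. By Lemma~\ref{lem:crossing}, $\Gamma(e_T)$ stays bounded
and $\Gamma(e_S)\to\infty$ as $m\downarrow m_0$. Fix $m$, and with it
$\rho_0$, so that
\[
 \tau_0:=\frac{\Gamma(e_S)}{\J(e_S)}>\frac{\Gamma(e_T)}{\J(e_T)}.
\]
The form $\tau_0\J-\Gamma$ vanishes at $e_S$ and is positive at $e_T$. For
$\tau_S$ slightly larger than $\tau_0$, the form $\tau_S\J-\Gamma$ therefore
satisfies the second chain of inequalities in \eqref{eq:preferences}. By
\eqref{eq:J}, the form $\tau_T\J-\Gamma$ satisfies the first chain for large
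$\tau_T$. It suffices to approximate these two forms by positive multiples of
reduced quartics.

\emph{Effect of a boundary layer.}
Given $\theta\ge1$ and $\eta\ge0$, Lemma~\ref{lem:jets} provides a density
$\rho=\rho_0+d$ with $M_\kappa(d)=0$ and
\begin{equation}\label{eq:layer}
 \beta_*U\,d(r)=3\theta\Big(\frac{r^3-1}3\Big)^2
 +4\eta\Big(\frac{r^3-1}3\Big)^3\qquad\text{near }r=1.
\end{equation}
Let $t=\norm w_\infty$ be small. The required smallness may depend on $d$, but
the implied constants below depend only on $\kappa$ and $\rho_0$. The shell
$\{|r-1|\le2t\}$ contains $\partial E_w$ and $E_w\triangle B$. On it we have
$\rho=O(1)$ and $d=O(\theta t^2+\eta t^3)$.

The Coulomb potential of this shell is $O(t)$ everywhere, and hence so is its
Yukawa potential. It follows that, on $\partial E_w$,
\[
 G*(\rho_0\one_{E_w})=U+O(t),\qquad
 G*(d\one_{E_w})=O(\theta t^3+\eta t^4).
\]
For the second estimate, the part of the source in $B_{1-2t}$ is handled by
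\eqref{eq:radial}: since $M_\kappa(d)=0$, the integral over $(0,1-2t)$ is
minus the integral over $(1-2t,1)$. Now
$\phi_\rho(w)-\phi_{\rho_0}(w)$ is the value on $\partial E_w$ of
$d\,G*(\rho_0\one_{E_w})+\rho\,G*(d\one_{E_w})$. So \eqref{eq:layer} gives
\[
 \beta_*\big(\phi_\rho(w)-\phi_{\rho_0}(w)\big)
 =3\theta w^2+4\eta w^3+O(\theta t^3+\eta t^4).
\]
Integrating along the segment from $0$ to $w$, we obtain
\begin{equation}\label{eq:difference}
 \E_\rho(w,0)-\E_{\rho_0}(w,0)
 =\int_{\Sph}(\theta w^3+\eta w^4)+O(\theta t^4+\eta t^5).
\end{equation}

\emph{The dominant term.}
Compare Taylor coefficients in \eqref{eq:difference}. Passing from $\rho_0$ to
$\rho$ keeps $H$ and adds exactly $\theta\int w^3$ to $\E_3(w)$. For
$v\in\Sigma$, it adds $\eta\J(v)+O(\theta)$ to $\E_4(v)$. Since $v^2$ has
components only in degrees $0,2,4,6$, formulas \eqref{eq:schur} become
\[
 \zeta_2=\zeta_2^0-3\theta\sum_{\ell=2,4,6}\frac{\Pi_\ell(v^2)}{\Lambda_\ell},
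 \qquad
 Q_\rho(v)=\eta\J(v)-\frac92\theta^2\Gamma(v)+O(\theta),
\]
where $\zeta_2^0$ is the correction for $\rho_0$. With
$\eta=\frac92\theta^2\tau_i$, this reads
$Q_\rho=\frac92\theta^2\{\tau_i\J-\Gamma+O(1/\theta)\}$ on $\Sigma$. Any
sufficiently large fixed $\theta$ gives \eqref{eq:preferences}.
\end{proof}

\section{Angular selection and the minimizing orbit near the ball}
\label{sec:selection}

Write $\Orb_i=\SO e_i\subset\Sigma$. We first show that the two values in
\eqref{eq:preferences} control the quartic on all of $\Sigma$.

\subsection{Quadratic growth away from the two orbits}

\begin{lemma}[Angular growth]\label{lem:angular}
Let $Q$ be a rotation-invariant quartic form on $V_3$, and let
$\{i,j\}=\{T,S\}$. If $Q(e_i)<Q(e_j)$, there is $c>0$ such that
\[
 Q(v)\ge Q(e_i)+c\dist(v,\Orb_i)^2\qquad(v\in\Sigma).
\]
\end{lemma}
\begin{proof}
Write $v=\sum T_{klm}x_kx_lx_m$ with $T$ symmetric and trace-free, and put
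\[
 A_{kl}=\sum_{m,n}T_{kmn}T_{lmn},\qquad N=(\tr A)^2,\qquad K=\tr(A^2).
\]
The matrix $A$ is a multiple of the identity at $e_T$ and of
$\operatorname{diag}(1,1,0)$ at $e_S$. So $K/N$ equals $1/3$ and $1/2$ at these
points, and $N,K$ are independent. They span the invariant quartics. Indeed,
the dimension of that space is the number of four-element multisets of the
weights $-3,\dots,3$ with sum $0$, minus the number with sum $1$, which is
$18-16=2$. By irreducibility of $V_3$, $N$ is constant on $\Sigma$. Thus, on
$\Sigma$, the function $Q-Q(e_i)$ is a positive multiple of $K-N/3$ if $i=T$,
and of $N/2-K$ if $i=S$.

Rotate $v\in\Sigma$ so that it attains its maximum at the north pole. Its
terms of azimuthal frequency one then vanish. After a further rotation about
the $z$ axis,
\[
 v=a\big(2z^3-3z(x^2+y^2)\big)+3bz(x^2-y^2)+p_1(x^3-3xy^2)+p_2(3x^2y-y^3),
\]
with $b\ge0$ and $2a=\max|v|\ge(4\pi)^{-1/2}$. Put $p=(p_1^2+p_2^2)^{1/2}$.
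Then
\[
 A=2\begin{pmatrix}
 p^2+(a-b)^2&0&bp_1\\
 0&p^2+(a+b)^2&bp_2\\
 bp_1&bp_2&3a^2+b^2
 \end{pmatrix}.
\]
Using the lower bound on $a$, we find
\begin{align}
 K-N/3&=\tfrac83(p^2-2a^2)^2+8b^2(4a^2+p^2)
 \ge c\{(p-\sqrt2\,a)^2+b^2\},\label{eq:growthT}\\
 N/2-K&=6(a^2-b^2)^2+24a^2p^2\ge c\{(a-b)^2+p^2\}.\label{eq:growthS}
\end{align}
The cubics with $b=0$ and $p=\sqrt2\,a$ agree up to positive multiples and
rotations about the $z$ axis. By \eqref{eq:growthT}, the normal form of $e_T$
is one of them, so they all lie in the cone $\R_+\Orb_T$. The cubics with
$b=a$ and $p=0$ are $2a(z^3-3zy^2)$, and they lie in $\R_+\Orb_S$. Hence the
right sides of \eqref{eq:growthT} and \eqref{eq:growthS} control the squared
distances from $v$ to these two cones. Finally,
$\norm{v-e}_2\le2\norm{v-se}_2$ for $v,e\in\Sigma$ and $s\ge0$, so they also
control the squared distances to the orbits.
\end{proof}

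\subsection{From the quartic to the exact minimizers}

\begin{proposition}[Minimizers among small graphs]\label{prop:selection}
Let $\rho=\rho_i^0$ and $a_i=Q_i(e_i)>0$. There are $\nu,\varepsilon>0$ such
that, for $0\le\mu<\varepsilon$, the energy $\E(\cdot,\mu)$ attains its
minimum over $\{w\in X:\norm w_X<\nu\}$ exactly at the rotations of one
function $w_i(\mu)$. We have $w_i(0)=0$, and \eqref{eq:asymptotic} holds for
$\rho_i^0$. For $\mu>0$, the domain $E_{w_i(\mu)}$ is smooth, strictly convex,
and nonspherical, and it has the same stabilizer as $e_i$.
\end{proposition}
\begin{proof}
The stabilizer of $e_i$ fixes only the line $\R e_i$ in $V_3$. For $e_T$, the
changes of two coordinate signs exclude every cubic monomial but $xyz$. For
$e_S$, the threefold rotation leaves azimuthal frequencies zero and three, and
the reflections in $z$ and $y$ then leave only $e_S$. The tangential gradient
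at $e_i$ of a smooth $\OO$-invariant function on $\Sigma$ is fixed by the
stabilizer, so it vanishes. Every such function is therefore constant and
critical along $\Orb_i$.

Apply this to $R(\cdot,t,\mu)-Q_i$, which tends to zero in $C^2(\Sigma)$ as
$(t,\mu)\to0$. Taylor's formula from a nearest point of $\Orb_i$, together
with Lemma~\ref{lem:angular}, gives $t_0,\varepsilon>0$ such that
\[
 R(v,t,\mu)\ge R(e_i,t,\mu)+\frac c2\dist(v,\Orb_i)^2
 \qquad(v\in\Sigma,\ 0\le t\le t_0,\ 0\le\mu<\varepsilon).
\]
So the minimum of $\Psi(\cdot,\mu)$ on the sphere $t\Sigma$ is attained
exactly on $t\Orb_i$.

It remains to minimize over $t\in[0,t_0]$. With $R$ evaluated at
$(e_i,t,\mu)$, formula \eqref{eq:reduced} gives
\[
 \partial_t\Psi(te_i,\mu)=t\{\psi(t,\mu)-\alpha\mu\},\qquad
 \psi=t^2(4R+t\,\partial_tR)=t^2\{4a_i+O(t^2+\mu)\}.
\]
Decrease $t_0$ and $\varepsilon$ so that
$\partial_t\psi=t\{8R+O(t)\}\ge4a_it$ and $\alpha\varepsilon<2a_it_0^2$. Then
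$\psi$ increases strictly from zero, and $\psi\ge2a_it^2$. The unique
minimizer is the solution $t_i\in[0,t_0)$ of $\psi=\alpha\mu$. It satisfies
$t_i^2=O(\mu)$, and hence $t_i^2=\alpha\mu/(4a_i)+O(\mu^2)$. Set
\[
 w_i(\mu)=t_ie_i+\zeta(t_ie_i,\mu).
\]
Lemma~\ref{lem:reduction}(a) and \eqref{eq:reduced} give the other two
expansions in \eqref{eq:asymptotic}.

Choose $\nu$ so that, for $\norm w_X<\nu$ and small $\mu$,
Lemma~\ref{lem:reduction}(b) applies and $\norm{\Pi_3w}_2\le t_0$. Then
decrease $\varepsilon$ so that $\norm{w_i(\mu)}_X<\nu$. By
Lemma~\ref{lem:reduction}(b), the minimizers are exactly the rotations of
$w_i(\mu)$.

For $\mu>0$ we have $t_i>0$. Equivariance of $\zeta$ and $\Pi_3$ shows that
$w_i(\mu)$ and $e_i$ have the same stabilizer. This group is finite, so the
domain is not a ball. The function $w_i(\mu)$ is smooth and tends to zero in
$C^2$, which gives strict convexity for small $\varepsilon$.
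\end{proof}

\section{From near-ball minimizers to global minimizers}\label{sec:global}

We use the following result as stated in \cite[Theorem~2.2]{FJ}, where it is
attributed to White.

\begin{theorem}[Convergence of almost minimizers]\label{thm:regularity}
Let $C,r_0>0$. Suppose that the sets $A_j\subset\R^3$ have uniformly bounded
perimeters, that $|A_j\triangle B|\to0$, and that $P(A_j)\le P(A)+Cr^3$
whenever $A\triangle A_j\Subset B_r(x)$ with $r\le r_0$. Then, for large $j$,
$\partial A_j=\{(1+h_j(\omega))\omega:\omega\in\Sph\}$, and $h_j\to0$ in
$C^{1,\gamma}$ for every $\gamma\in(0,1/2)$.
\end{theorem}

The next lemma concerns perimeter alone.

\begin{lemma}[Replacement by a graph]\label{lem:replacement}
For all $L,\nu>0$ there is $\delta>0$ with the following property. If $E$ is
admissible and $|E\triangle B|<\delta$, then some $w\in X$ with
$\norm w_X<\nu$ satisfies
\[
 P(E_w)+L|E_w\triangle E|\le P(E).
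\]
\end{lemma}
\begin{proof}
Put $K=2L+6$, and let $E'$ minimize $P(A)+K|A\triangle E|$ over all
measurable sets $A$. There is no constraint, so local BV compactness and lower
semicontinuity give existence. Minimality and the triangle inequality give
\begin{equation}\label{eq:almost}
 P(E')\le P(A)+K|A\triangle E'|\qquad\text{for every }A.
\end{equation}
Let $\sigma=|E'\triangle E|$. The isoperimetric inequality, the identity
$P(B)=3|B|$, and comparison with $B$ give
\[
 P(B)-3\sigma\le P(B)\min\{1,|E'|/|B|\}\le P(E')\le P(B)+K\delta-K\sigma.
\]
So $\sigma\le2\delta$, $|E'\triangle B|\le3\delta$, and
$P(E')\le P(B)+K\delta$. By \eqref{eq:almost}, Theorem~\ref{thm:regularity}
applies to any sequence of such sets with $\delta\to0$. Hence, for small
$\delta$, we have $E'=E_{w'}$, where $\norm{w'}_{C^{1,1/4}}\to0$ as
$\delta\to0$, uniformly in $E$.

Let $\bar w$ be the mean of $w'$ and put $w=w'-\bar w$. Then $w\in X$, and
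$\norm w_X<\nu$ for small $\delta$. By \eqref{eq:volume},
$|E_w\triangle E'|=4\pi|\bar w|=\big||E'|-|B|\big|\le\sigma$. The partial
derivative in $w$ of the integrand in \eqref{eq:area} is close to $2$, so
$P(E_w)\le P(E')+3\sigma$. Comparing $E'$ with $E$ itself, we conclude that
\[
 P(E_w)+L|E_w\triangle E|\le P(E')+(3+2L)\sigma\le P(E')+K\sigma\le P(E).
 \qedhere
\]
\end{proof}

\begin{lemma}[Tail bound and existence]\label{lem:tail}
Let $\rho$ be a density and $\beta>0$. Every admissible $E$ with
$F_{\beta,\rho}(E)\le F_{\beta,\rho}(B)$ satisfies
\begin{equation}\label{eq:tail}
 |E\setminus B_r|\le\tau F_{\beta,\rho}(B)
 +\frac{C_\tau I_\rho(B)}{\rho(0)\rho(r)}\qquad(r,\tau>0),
\end{equation}
where $C_\tau$ depends only on $\tau$ and $\kappa$. If $\rho$ is unbounded,
then $F_{\beta,\rho}$ has a global minimizer.
\end{lemma}
\begin{proof}
We have $P(E)\le F_{\beta,\rho}(B)$, and the isoperimetric inequality gives
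$I_\rho(E)\le I_\rho(B)$. Integrate the identity
\[
 1=\frac{|B_\tau(x)\setminus E|}{|B_\tau|}+\frac{|B_\tau(x)\cap E|}{|B_\tau|}
\]
over $x\in E\setminus B_r$. The first term contributes at most $\tau P(E)$,
because $|E\triangle(E+y)|\le|y|P(E)$. If $|x|\ge r$ and $|x-y|<\tau$, then
$\rho(x)G(x-y)\rho(y)\ge\rho(r)\rho(0)\inf_{B_\tau}G$. So the second term
contributes at most $C_\tau I_\rho(E)/(\rho(0)\rho(r))$. This proves
\eqref{eq:tail}.

Suppose that $\rho$ is unbounded, and take a minimizing sequence with energies
at most $F_{\beta,\rho}(B)$. Letting $r\to\infty$ and then $\tau\to0$ in
\eqref{eq:tail} shows that no volume escapes to infinity. By BV compactness, a
subsequence converges in $L^1(\R^3)$ to an admissible set. Lower
semicontinuity of the perimeter and Fatou's lemma show that it is a minimizer.
\end{proof}

\begin{proposition}[One barrier for both models]\label{prop:barrier}
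There is a smooth nondecreasing radial function $h$, equal to zero near
$\overline B$ and to a positive multiple of $r^2$ for large $r$, with the
following property. For $\rho_i=\rho_i^0+h$, $i\in\{T,S\}$, and all
sufficiently small $\mu\ge0$, the global minimizers of
$F_{\beta_*+\mu,\rho_i}$ are exactly the rotations of $E_{w_i(\mu)}$, and $h$
vanishes on these sets.
\end{proposition}
\begin{proof}
Take $\nu$ and $\varepsilon\le1$ such that Proposition~\ref{prop:selection}
holds for both models, and let $\beta=\beta_*+\mu$ with
$0\le\mu<\varepsilon$. Since $\rho_i^0$ is bounded and $G$ is integrable, sets
of finite volume satisfy
\[
 |I_{\rho_i^0}(E)-I_{\rho_i^0}(E')|
 \le\norm{\rho_i^0}_\infty^2\norm G_{L^1}|E\triangle E'|.
\]
Let $\delta$ be given by Lemma~\ref{lem:replacement} for this $\nu$ and for
$L=1+(\beta_*+1)\norm G_{L^1}\max_i\norm{\rho_i^0}_\infty^2$.

Choose $1<r_1<r_2$ with $|B_{r_2}\setminus B|<\delta/4$. Let $\chi$ be smooth
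and nondecreasing, with $\chi=0$ on $[0,r_1]$ and $\chi=1$ on $[r_2,\infty)$.
Put $h(r)=sr^2\chi(r)$ with $s>0$. The ball energies and $\rho_i(0)$ do not
depend on $s$, while $\rho_i(r_2)\ge s$. Fix $\tau$ small and then $s$ large,
so that the right side of \eqref{eq:tail} at $r=r_2$ is below $\delta/4$ for
both models and all $\beta\le\beta_*+1$. Finally, decrease $\varepsilon$ so
that $E_{w_i(\mu)}\subset B_{r_1}$.

It suffices to consider admissible sets $E$ with
$F_{\beta,\rho_i}(E)\le F_{\beta,\rho_i}(B)$. For these,
$|E\triangle B|=2|E\setminus B|<\delta$. With $w$ from
Lemma~\ref{lem:replacement}, the choice of $L$ and
Proposition~\ref{prop:selection} give
\[
 F_{\beta,\rho_i}(E)\ge F_{\beta,\rho_i^0}(E)
 \ge F_{\beta,\rho_i^0}(E_w)+|E_w\triangle E|
 \ge F_{\beta,\rho_i^0}(E_{w_i(\mu)})=F_{\beta,\rho_i}(E_{w_i(\mu)}).
\]
So $E_{w_i(\mu)}$ and its rotations are global minimizers. Equality throughout
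forces $E=E_w$ up to a null set, with $w$ a rotation of $w_i(\mu)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho_T^0,\rho_S^0$ from Proposition~\ref{prop:quartic} and
$\rho_i=\rho_i^0+h$ from Proposition~\ref{prop:barrier}. These are densities
with quadratic growth, and their difference $\rho_T^0-\rho_S^0$ is supported
in a compact annulus. Since $h$ vanishes near $\overline B$,
Lemma~\ref{lem:jets} shows that both have the observables and the ball
Hessians of $\rho_0$. This proves part~1.

Existence for every $\beta>0$ is Lemma~\ref{lem:tail}.
Proposition~\ref{prop:barrier} at $\mu=0$ says that $B$ is the only minimizer
at $\beta_*$. For $0<\beta<\beta_*$, the same conclusion follows from the
isoperimetric inequality and
\[
 F_{\beta,\rho_i}=\frac\beta{\beta_*}F_{\beta_*,\rho_i}
 +\Big(1-\frac\beta{\beta_*}\Big)P.
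\]
By Lemma~\ref{lem:crossing}, the Hessian at $\beta_*$ has kernel $V_3$. Each
$\lambda_\ell$ is affine in $\beta$, and its values at $0$ and $\beta_*$ are
nonnegative and not both zero. So it is positive in between. For
$\beta>\beta_*$ we have $\lambda_3(\beta)<0$, and $B$ is not a minimizer.
Hence $\beta_g(\rho_i)=\beta_*$, which completes part~2.

Proposition~\ref{prop:barrier} identifies the global minimizers for small
$\mu>0$ and shows that $h$ does not change their energy. Their geometry and
the expansions \eqref{eq:asymptotic} are given by
Proposition~\ref{prop:selection}. This proves parts~3 and~4.
\end{proof}

\begingroup
\small\raggedright
\begin{thebibliography}{99}

\bibitem{AFM}
E.~Acerbi, N.~Fusco, and M.~Morini,
\emph{Minimality via second variation for a nonlocal isoperimetric problem},
Comm. Math. Phys. \textbf{322} (2013), 515--557.

\bibitem{BDT}
L.~Bronsard, K.~DeMason, and I.~Topaloglu,
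\emph{The liquid drop model with a Yukawa potential: existence of minimizers
and sharp stability of the ball}, arXiv:2608.19340 (2026).

\bibitem{CE}
T.~F. Chan and S.~Esedo\=glu,
\emph{Aspects of total variation regularized $L^1$ function approximation},
SIAM J. Appl. Math. \textbf{65} (2005), 1817--1837.

\bibitem{CLM}
P.~Chossat, R.~Lauterbach, and I.~Melbourne,
\emph{Steady-state bifurcation with $O(3)$-symmetry},
Arch. Ration. Mech. Anal. \textbf{113} (1991), 313--376.

\bibitem{CL}
M.~Cicalese and G.~P. Leonardi,
\emph{A selection principle for the sharp quantitative isoperimetric
inequality}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{DRGM}
F.~De Regibus, M.~Grossi, and M.~Musso,
\emph{Bifurcations in isoperimetric problems with nonlocal interactions},
arXiv:2604.19170 (2026).

\bibitem{FZ}
A.~Figalli and Y.~R.-Y. Zhang,
\emph{Strong stability of convexity with respect to the perimeter},
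arXiv:2307.01633 (2023).

\bibitem{Frank}
R.~L. Frank,
\emph{Non-spherical equilibrium shapes in the liquid drop model},
J. Math. Phys. \textbf{60} (2019), 071506.

\bibitem{FJ}
N.~Fusco and V.~Julin,
\emph{A strong form of the quantitative isoperimetric inequality},
Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937;
arXiv:1111.4866.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{IG}
E.~Ihrig and M.~Golubitsky,
\emph{Pattern selection with $O(3)$ symmetry},
Phys. D \textbf{13} (1984), 1--33.

\bibitem{Krein}
M.~G. Krein,
\emph{Compact linear operators on functional spaces with two norms},
Integral Equations Operator Theory \textbf{30} (1998), 140--162
(translation of the 1947 original).

\bibitem{Lax}
P.~D. Lax,
\emph{Symmetrizable linear transformations},
Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

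\bibitem{LZ}
Q.~Liu and N.~Zhang,
\emph{Isospectral density design and distinct global shape transitions in
weighted Yukawa droplets}, arXiv:2611.20471 (2026).

\bibitem{Maggi}
F.~Maggi,
\emph{Sets of Finite Perimeter and Geometric Variational Problems},
Cambridge University Press, 2012.

\bibitem{Palais}
R.~S. Palais,
\emph{The principle of symmetric criticality},
Comm. Math. Phys. \textbf{69} (1979), 19--30.

\end{thebibliography}
\endgroup

\end{document}
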